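\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bH}{\mathbf{H}}
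\DeclareMathOperator{\darg}{darg}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Mahler measures of elliptic modular surfaces of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N\geq 5$ and let $F$ be any cusp form of weight $3$ on $\Gamma_1(N)$ with rational Fourier coefficients. We prove that the elliptic modular surface $E_1(N)$ is birational over $\Q$ to the zero locus of a polynomial in $\Q[X,Y,Z]$ whose Mahler measure is a positive integer multiple of $L'(F,0)$. The same holds for $\Gamma(N)$ and for the usual intermediate groups. We first realise regulator periods of an arbitrary elliptic surface with a section as Mahler measures of its birational models, and then compute suitable periods by the Rankin--Selberg method.
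\end{abstract}

\maketitle

\section{Introduction}

The logarithmic Mahler measure of a nonzero polynomial $P$ in $n$ variables is
\[
m(P)=\int_{[0,1]^n}\log|P(e^{2\pi i\theta_1},\ldots,e^{2\pi i\theta_n})|\,d\theta_1\cdots d\theta_n .
\]
Since the work of Deninger \cite{Den} and Boyd \cite{Boyd}, one expects that a well-chosen equation of a variety has a Mahler measure proportional to an $L$-value of that variety. For K3 surfaces such identities were first proved by Bertin \cite{Ber}. Many more have been found since, see \cite{BFFLM,Sam} and the recent articles \cite{Zheng,Men}. They come from CM points in modular families, and the weight $3$ forms that occur have complex multiplication.

Brunault and Neururer \cite{BN} considered the universal elliptic curve $E(\Gamma)$ attached to a congruence subgroup $\Gamma$. Their main theorem gives six polynomials, each defining a model of $E(\Gamma)$ for one of the groups
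\begin{equation}\label{eq:five}
\Gamma_1(8),\quad \Gamma_1(4)\cap\Gamma_0(8),\quad \Gamma_1(6),\quad \Gamma_1(6)\cap\Gamma(2),\quad \Gamma(4),
\end{equation}
and expresses their Mahler measures through $L$-values of weight $3$ forms at $s=0$. These surfaces are rational or K3. The method needs coordinates with very special divisors, and the authors report that their search for such coordinates failed for $\Gamma_1(7)$ \cite[\S9]{BN}. As far as we know, no infinite family of groups has been treated.

We show that such models exist in every level, and that the cusp form may be prescribed. Let $M,N\geq1$ with $MN\geq5$, and let $H$ be a subgroup of $(\Z/MN\Z)^\times$ not containing $-1$. Put
\[
\Gamma_H(M,N)=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(\Z): M\mid b,\ N\mid c,\ (d\bmod MN)\in H\right\}.
\]
This family contains $\Gamma_1(N)$ for $N\geq 5$, $\Gamma(N)$ for $N\geq3$, and the five groups \eqref{eq:five}. The $\Q$-structure on $E(\Gamma)$ is recalled in \S\ref{sec:modular}. For a cusp form $F$, the value at $s=0$ of the completed $L$-function is $\Lambda(F,0)=L'(F,0)$.

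\begin{thm}\label{thm:main}
Let $\Gamma=\Gamma_H(M,N)$, and let $F\in\cS_3(\Gamma)$ have rational Fourier coefficients. There are an integer $r\geq1$ and an absolutely irreducible polynomial $P\in\Q[X,Y,Z]$ such that the surface $P=0$ is birational to $E(\Gamma)$ over $\Q$ and
\[
m(P)=r\,\Lambda(F,0).
\]
\end{thm}

In particular the theorem covers $\Gamma_1(7)$, and traces of newforms without complex multiplication. It is an existence theorem: we do not compute $P$ or $r$, and the coordinate $Z$ is not the elliptic fibration. We do not prove that $P$ can be taken with integer coefficients. Clearing denominators adds the logarithm of an integer, a term of the kind that appears in two of the formulas of \cite{BN}. Eisenstein series are not covered.

Theorem \ref{thm:main} is deduced from a result that involves no modularity. The regulator $2$-form $\eta(x,y,z)$ is defined in \S\ref{sec:periods}.

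\begin{thm}\label{thm:general}
Let $V$ be a smooth projective geometrically irreducible surface over $\Q$, with an elliptic fibration and a section defined over $\Q$. Let $x,y,z\in\Q(V)^\times$. Let $\gamma$ be a $2$-cycle on $V(\C)$ which avoids their divisors and has intersection number zero with every algebraic curve. Then there are an integer $r\geq 1$ and an absolutely irreducible $P\in\Q[X,Y,Z]$ such that the surface $P=0$ is birational to $V$ over $\Q$ and
\[
m(P)=\frac{r}{4\pi^2}\int_\gamma\eta(x,y,z).
\]
\end{thm}

The usual approach starts from a polynomial and identifies its Deninger cycle. We start from the cycle and construct coordinates adapted to it by approximation. Multiplication by $2$ makes $V$ a cover of itself of degree $4$. A coordinate can therefore be prescribed approximately on one branch of this cover, while the other three branches keep its norm fixed, and with it the regulator period. This gives the required identity up to regulator integrals on curves, which a last change of the coordinate $Z$ removes.

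The closest existence theorems are those of Guo and Tao on Chinburg's conjecture \cite{GT1,GT2}. They concern Dirichlet $L$-values and put no condition on the variety. Selecting roots in Jensen's formula by a dominant auxiliary factor, and isolating an embedding of a number field by weak approximation, both occur in \cite{GT1}. Quotients of a polynomial by its reciprocal were used to transform Mahler measures by Lal\'in and Nair \cite{LN}. Our approximating functions have points of indeterminacy on the cycle, in the spirit of the continuous rational approximation of real algebraic geometry \cite{Kuc}. The computation in \S\ref{sec:modular} is a form of the method of Beilinson \cite{Bei}, Deninger--Scholl \cite{DS} and Gealy \cite{Gealy}. We arrange it with a Hecke-algebra-valued $L$-function, as Brunault did in weight $2$ \cite{Bru07}.

In \S\ref{sec:cycle} we describe a class of Deninger cycles that is stable under perturbation. Section \ref{sec:periods} defines regulator periods modulo those of curves, and \S\ref{sec:approx} collects the approximation lemmas. In \S\ref{sec:two} we realise the periods of curves as Mahler measures. The coordinates are constructed in \S\ref{sec:model}, and Theorem \ref{thm:general} is proved in \S\ref{sec:calc}. We prove Theorem \ref{thm:main} in \S\ref{sec:modular} and give examples in \S\ref{sec:examples}.

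Throughout, $\Qb\subset\C$. A set of complex points of a variety over $\Q$ is called \emph{symmetric} if it is stable under complex conjugation, and a map is called symmetric if it commutes with complex conjugation.

\section{The Deninger cycle}\label{sec:cycle}

Let the function field of a surface over $\Q$ be generated by $X,Y,Z$, with $X,Y$ algebraically independent. Let $P$ be an irreducible relation between them, and $P^*\in\Q[X,Y]$ its leading coefficient in $Z$. Jensen's formula gives
\begin{equation}\label{eq:jensen}
m(P)=m(P^*)+\frac1{4\pi^2}\int_{|X|=|Y|=1,\ |Z|>1}\log|Z|\,\darg X\wedge\darg Y .
\end{equation}
The domain of integration, oriented by the torus $T^2=(S^1)^2$, is the Deninger cycle.

Let $\widetilde G$ be the blow-up of $\Gm^2$ at $\one=(1,1)$, and $\widetilde T$ the closure of $T^2\setminus\{\one\}$ in $\widetilde G(\C)$. Let $U$ be a complex surface and $\widetilde U$ its blow-up at finitely many points, with exceptional divisor $\cE$.

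\begin{dfn}\label{def:sheet}
A \emph{sheet} is a compact set $S\subset\widetilde U$, together with a holomorphic map $f:\Omega\to(\C^\times)^2$ on an open neighbourhood of $S$, such that:
\begin{enumerate}
\item[(a)] $f=\one$ on $\cE\cap\Omega$;
\item[(b)] near $S$, the closure of $f^{-1}(T^2)\setminus\cE$ is equal to $S$;
\item[(c)] $f$ is locally biholomorphic at the points of $S\setminus\cE$, and lifts to a locally biholomorphic map to $\widetilde G$ at the points of $S\cap\cE$.
\end{enumerate}
\end{dfn}

A sheet is a smooth real surface which meets $\cE$ in disjoint circles. We orient $S\setminus\cE$ by $f$. The circles are contracted in $U$, so the image of $S$ is a $2$-cycle. Its class in $H_2(U,\Z)$ is called the class of the sheet. If we replace $f$ by a positive power, or blow up points of $S\setminus\cE$ at which $f=\one$, we again get a sheet, with the same class.

\begin{lem}\label{lem:stable}
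Let $(S,f)$ be a sheet. Let $f'$ be holomorphic on a fixed neighbourhood of $S$, equal to $\one$ on $\cE$, and uniformly close enough to $f$. Then $f'$ defines a sheet $S'$ of the same class, which tends to $S$ in the $C^1$ sense as $f'\to f$.
\end{lem}

\begin{proof}
Away from $\cE$ this is the implicit function theorem. Near a point of $S\cap\cE$, let $e$ be an equation of $\cE$ and write $-i\log f=e\cdot(F_1,F_2)$. By (c) we may assume that $F_1\neq0$. Then $(eF_1,F_2/F_1)$ is a local biholomorphism, and $S$ is the preimage of $\R^2$. The map $f'$ has a factorisation of the same kind, and $F_i'$ is close to $F_i$ together with its derivatives, by Cauchy's estimates. So the implicit function theorem applies here too. The local surfaces glue, since each is the closure of its part outside $\cE$. The maps $f\cdot(f'/f)^s$, $0\leq s\leq1$, give an isotopy from $(S,S\cap\cE)$ to $(S',S'\cap\cE)$.
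\end{proof}

\section{Regulator periods}\label{sec:periods}

Exterior powers of multiplicative groups are always tensored with $\Q$.

\subsection{Curves}
Put $\eta(f,g)=\log|f|\darg g-\log|g|\darg f$. This form depends only on $f\wedge g$, and it is closed on a curve. Its integral around a point is $\pm2\pi$ times the logarithm of the modulus of the tame symbol. Let $\cL=\{\log|\alpha|:\alpha\in\Qb^\times\}$.

\begin{dfn}
Let $\cR\subset\R$ be the set of finite sums $\frac1{2\pi}\sum_j\int_{\delta_j}\eta(\kappa_j)$ of the following kind. Each $\delta_j$ is a path between algebraic points $p_j$ and $q_j$ of a smooth curve over $\Qb$. Each $\kappa_j$ is a rational combination of symbols $f\wedge g$, with $f,g$ defined over $\Qb$ and invertible along $\delta_j$. Finally,
\begin{equation}\label{eq:balanced}
\sum_j\bigl(\kappa_j(q_j)-\kappa_j(p_j)\bigr)=0\quad\text{in }\Lambda^2\Qb^\times .
\end{equation}
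\end{dfn}

The set $\cR$ is a $\Q$-vector space. It contains the integrals over closed paths, and in particular $\cL$.

Let $C$ be a smooth projective irreducible curve over $\Q$, not necessarily geometrically connected. Let $X,Y\in\Q(C)^\times$ with $X$ non-constant, let $A$ be their irreducible relation, and let $d=[\Q(C):\Q(X,Y)]$. Then
\begin{equation}\label{eq:jensen2}
d\,m(A)=d\,m(A^*)-\frac1{2\pi}\int_{|X|=1,\ |Y|>1}\eta(X,Y),
\end{equation}
where the path is oriented by $\darg X$. The roots of $A^*\in\Q[X]$ are the finite values of $X$ at the poles of $Y$, and $m(A^*)\in\cL$.

\begin{lem}\label{lem:mA}
For every nonzero $A\in\Q[X,Y]$ we have $m(A)\in\cR$.
\end{lem}

\begin{proof}
We may assume that $A$ is irreducible and involves both variables. The boundary of the path in \eqref{eq:jensen2} consists of algebraic points with $|X|=|Y|=1$. At a pole of $Y$ on the path, the integral of $\eta(X,Y)$ over an arc of radius $\epsilon$ is $O(\epsilon\log\epsilon)$. So the path can be moved off these poles without changing the integral. Complex conjugation reverses the path, and $\overline X\wedge\overline Y=X\wedge Y$ at its boundary. Hence the sum \eqref{eq:balanced} equals its negative.
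\end{proof}

\subsection{Surfaces}
The regulator form of $\xi=f_1\wedge f_2\wedge f_3$ is
\[
\eta(\xi)=\sum_{\mathrm{cyclic}}\log|f_1|\Bigl(\darg f_2\wedge\darg f_3-\frac13\dlog|f_2|\wedge\dlog|f_3|\Bigr),
\]
see \cite{Gon}. On a surface it is closed outside the divisors of the $f_i$. The integrand in \eqref{eq:jensen} is the restriction of $\eta(X,Y,Z)$. For a curve $C$ with local equation $e$, the residue $\partial_C$ sends $e\wedge f\wedge g$ to $f|_C\wedge g|_C$ if $f,g$ are units along $C$, and it kills symbols of three units. Suppose that a $3$-chain $\Xi$ and its boundary meet the divisors transversally at smooth points. Stokes' theorem, applied outside a thin tube, gives
\begin{equation}\label{eq:residue}
\int_{\partial\Xi}\eta(\xi)=2\pi\sum_C\int_{\Xi\cap C}\eta(\partial_C\xi),
\end{equation}
with suitable orientations.

Let $V$ be a smooth projective surface over $\Q$ with function field $K$. Let $H_2^{\mathrm{tr}}(K)$ be the subspace of $H_2(V(\C),\Q)$ orthogonal to all algebraic curves. It does not depend on the model $V$. For a dense Zariski open set $U$, the exact sequence $H_2(U)\to H_2(V)\to H^2(V\setminus U)$ shows that every $t\in H_2^{\mathrm{tr}}(K)$ is represented by a cycle $\gamma$ in $U(\C)$. For $\xi\in\Lambda^3K^\times$ we take $U$ small and set
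\[
\langle\xi,t\rangle=\frac1{4\pi^2}\int_\gamma\eta(\xi)\ \in\ \R/\cR .
\]
By \eqref{eq:residue} this does not depend on $\gamma$. For a finite extension $K'/K$, the pull-back $t'\in H_2^{\mathrm{tr}}(K')$ of $t$ is represented by the full preimage of $\gamma$, provided that the cover is \'etale over $U$.

\begin{lem}\label{lem:pairing}
\begin{enumerate}
\item If $\bar t$ is the image of $t$ under complex conjugation, then $\langle\xi,\bar t\rangle=\langle\xi,t\rangle$.
\item If $f_1,f_2\in\Q(g)^\times$ for some $g\in K$, then $\langle f_1\wedge f_2\wedge f_3,t\rangle=0$.
\item For $a\in K'^\times$ and $f,g\in K^\times$ we have $\langle a\wedge f\wedge g,t'\rangle=\langle\Nm a\wedge f\wedge g,t\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
The form $\eta(\xi)$ is invariant under complex conjugation, which gives (1). In (2) the symbol is pulled back by the map $(g,f_3)$ to $\PP^1\times\PP^1$. The image of $\gamma$ lies in $\C^2$, so it is a boundary, and \eqref{eq:residue} applies. For (3), the trace of the form $\eta(a,f,g)$ is $\eta(\Nm a,f,g)$.
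\end{proof}

\subsection{Cycles that meet the divisor}

\begin{lem}\label{lem:meet}
Let $c$ be a piecewise smooth $2$-cycle on $V(\C)$ whose class $t$ lies in $H_2^{\mathrm{tr}}(K)$. Suppose that $c$ meets the divisors of $f_1,f_2,f_3$ in finitely many algebraic points. Suppose that near each such point $q$ the cycle is a multiple of a disc in a smooth algebraic curve, and that one of the $f_i$ is regular at $q$ with value $1$. Then $\frac1{4\pi^2}\int_c\eta(\xi)$ represents $\langle\xi,t\rangle$, where $\xi=f_1\wedge f_2\wedge f_3$.
\end{lem}

\begin{proof}
Blow up over the points $q$ until the strict transforms of the discs and of the branches of the divisors are smooth, pairwise disjoint, and cross the exceptional curves $E_i$ normally. The class $t$ is represented by $c'+\sum a_iE_i$, where $c'$ is the strict transform of $c$. Replace each $E_i$ by a smooth perturbation $E_i^\epsilon$, transversal to the total divisor at smooth points, which tends to $E_i$ as $\epsilon\to0$.

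Near $q$ write $\xi=u\wedge f\wedge g$ with $u(q)=1$, and take the branch of $\log u$ vanishing at $q$. Direct differentiation gives
\begin{align*}
\eta(\xi)&=-\Re(\log u\cdot\dlog f\wedge\dlog g)+d\psi,\\
\psi&=-\arg u\cdot\eta(f,g)+\tfrac13\log|u|\bigl(\log|f|\dlog|g|-\log|g|\dlog|f|\bigr).
\end{align*}
Since $\log u$ vanishes on the $E_i$ above $q$, the form $\log u\cdot\dlog f\wedge\dlog g$ has only simple poles, along the strict transforms. Its restriction to $E_i$ is zero, so its integral over $E_i^\epsilon$ tends to zero. The integral of $d\psi$ over $E_i^\epsilon$ is a sum of terms $\pm2\pi\arg u\cdot\log|w|$, one for each intersection point with the divisor, where $w$ is the tame symbol of $f,g$. On an exceptional curve such a term is zero. On a strict transform it tends to zero with $\epsilon$. Hence $\int_{E_i^\epsilon}\eta(\xi)\to0$.

Now compare $c'+\sum a_iE_i^\epsilon$ with a representative of $t$ avoiding the divisor, use \eqref{eq:residue}, and let $\epsilon\to0$. The residues along the $E_i$ vanish, because $u=1$ there. We are left with integrals of $\eta(\partial_C\xi)$ over closed paths, and over paths with endpoints above the points $q$.

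At such an endpoint $\partial_C\xi=\pm u\wedge w$. If $u$ is constant on $C$, this is zero. Otherwise write $w=(1-u)^kw_1$ with $k\in\Q$ and $w_1$ a unit at the endpoint. Split the integral accordingly on a short initial arc ending at an algebraic point. The symbol $u\wedge w_1$ is zero at the endpoint. The other term is a multiple of an integral of $\eta(T,1-T)$ starting at $T=1$. This form is the differential of the Bloch--Wigner dilogarithm, which vanishes at $\pm1$. We may therefore start at $T=-1$, where $T\wedge(1-T)=0$. Condition \eqref{eq:balanced} now holds.
\end{proof}

\section{Approximation over $\Q$}\label{sec:approx}

\begin{lem}\label{lem:runge}
Let $g:W\to W_0$ be a proper morphism of varieties over $\Q$ with $W_0$ affine, and let $\cI$ be an ideal sheaf on $W$. Let $\cK\subset W_0(\C)$ be compact, symmetric and polynomially convex. Every symmetric holomorphic section $\varphi$ of $\cI$ near $g^{-1}(\cK)$ is a uniform limit, on a neighbourhood of $g^{-1}(\cK)$, of elements of $H^0(W,\cI)$.
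\end{lem}

\begin{proof}
The coherent sheaf $g_*\cI$ is generated by finitely many $s_i\in H^0(W,\cI)$, and proper direct images commute with analytification \cite[XII.4.2]{SGA}. By Cartan's Theorem B we have $\varphi=\sum\varphi_is_i$, with $\varphi_i$ holomorphic on a Stein neighbourhood of $\cK$. By the Oka--Weil theorem the $\varphi_i$ are uniform limits of polynomials near $\cK$. Averaging with the complex conjugate makes the coefficients real. We then approximate them by rational numbers.
\end{proof}

Adding finitely many points to a polynomially convex compact set keeps it polynomially convex. We will use this without comment.

A function over $\Q$ which equals $1$ at a point also equals $1$ at all its Galois conjugates. The next lemma provides points whose conjugates are under control.

\begin{lem}\label{lem:points}
\begin{enumerate}
\item Let $C$ be a smooth affine curve over $\Q$, let $\cK\subset C(\C)$ be compact, and let $w\in C(\C)$ be non-real. There are algebraic points $w'$ arbitrarily close to $w$ with no Galois conjugate in $\cK$ other than $w'$ and $\overline{w'}$.
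\item Let $\nu:W\to U$ be a finite \'etale map of smooth affine surfaces over $\Q$. Let $w\in W(\C)$ be real, or have non-real image. Every neighbourhood of $w$ contains infinitely many algebraic points $w'$, real if $w$ is real, with $\Q(w')=\Q(\nu(w'))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By the Weierstrass theorem there is a symmetric holomorphic function on $C(\C)$ with divisor $(w)+(\bar w)$. Approximate it by Lemma \ref{lem:runge} on a large compact set. Take for $w'$ the zero of the approximation near $w$.

(2) Choose a regular function with real coefficients which vanishes at $w$, has nonzero differential there, and equals $1$ at the other points of the fibre. Approximate it by a function over $\Q$. Near $w$ its zero set is a smooth curve, which has real points if $w$ is real. An algebraic point $w'$ of this curve close to $w$ is the only zero in its fibre. So every automorphism of $\Qb$ which fixes $\nu(w')$ fixes $w'$.
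\end{proof}

\section{Mahler measures in two variables}\label{sec:two}

Call an irreducible $A\in\Q[X,Y]$ \emph{one-sided} if the curve $A=0$ has a place where $(X,Y)=(\infty,0)$ and no place where $(X,Y)=(0,\infty)$. Let $\cM$ be the set of nonnegative rational combinations of the numbers $m(A)$, with $A$ one-sided, and $\log|c|$, with $c\in\Q^\times$. Then $\cV=\cM\cap(-\cM)$ is a $\Q$-vector space.

\begin{prop}\label{prop:two}
We have $\cR\subset\cV$.
\end{prop}

\subsection{Logarithms}

\begin{lem}
We have $\cL\subset\cV$.
\end{lem}

\begin{proof}
It is enough to treat $\log|\alpha|$ for $\alpha$ non-real and not in $\Q(i)$. Let $Q$ be its minimal polynomial, with roots $\alpha_1=\alpha$, $\alpha_2=\bar\alpha,\ldots,\alpha_d$. Take disjoint discs $\Delta_0,\ldots,\Delta_d$ of the same small radius around $0,\alpha_1,\ldots,\alpha_d$. For $e\in\{0,1\}$ put
\[
X=X_e=\lambda t^e\prod_{j=1}^d(t-\rho_j)\in\Q[t].
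\]
Here $\lambda\in\Q$ is large, and the $\rho_j\in\Q(i)$ are then chosen symmetrically and very close to the $\alpha_j$. We get $|X|>1$ outside the open discs, and $|X(\alpha_j)|<1$. For $j\geq1$, the argument principle shows that $X$ maps $\Delta_j\cap\{|X|\leq1\}$ bijectively onto the closed unit disc.

Take $\rho\in\Delta_1\cap\Q(i)$ different from $\rho_1$. As the discs are small, there is $c\in\Q$ such that $R=c/((t-\rho)(t-\bar\rho))$ has modulus $>1$ on $\Delta_1\cup\Delta_2$ and $<1$ on the other discs. Put $Y=Q^{\pm1}R^k$ with $k$ large. The relation $A$ between $X$ and $Y$ is one-sided. The path in \eqref{eq:jensen2} consists of the two ovals in $\Delta_1$ and $\Delta_2$.

Apply Jensen's formula inside these ovals, in the coordinate $X$. Modulo $\Q\log\Q_{>0}$, the right side of \eqref{eq:jensen2} is $\mp2\log|X(\alpha)|$. Indeed, all other terms, including $m(A^*)$, come from values of $X$ and $Y$ at points of $\Q(i)$. Thus $\log|X_e(\alpha)|\in\cV$ for $e=0,1$, and we take the difference.
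\end{proof}

\subsection{Short arcs}
Let $\cO$ be the group of functions that are algebraic over $\Qb(t)$, meromorphic near the disc $|t|\leq4$, and finite and nonzero at $t=0$ and $t=1$. For $f,g\in\cO$ put
\[
I(f,g)=\frac1{2\pi}\int_0^1\eta(f,g).
\]
Modulo $\cL$, this does not depend on the path inside the disc.

\begin{lem}\label{lem:arc}
If $f,g\in\cO$ have modulus $1$ at $t=0$ and $t=1$, then $I(f,g)\in\cV$.
\end{lem}

\begin{proof}
It suffices to treat the case where $dg$ vanishes to order at least $2$ at both points. Indeed, by that case and antisymmetry, we may replace general $f$ and $g$ by polynomials with the same $2$-jets at $0$ and $1$. The substitution $t\mapsto10t^3-15t^4+6t^5$ then preserves $I(f,g)$ and leads back to that case. We also assume that $f$ is non-constant, since otherwise $I(f,g)=0$.

The disc embeds in the curve $C$ with function field $\Qb(t,f,g)$. Let $p,q\in C$ be its points $t=0,1$. Put $s=\lambda t/(t-1)$, with $\lambda\in\Q(i)$ close to $i$. We choose $\lambda$ so that $s^3\notin\R^\times$ at all zeros and poles of $f$ and $g$. With $\zeta=e^{2\pi i/3}$, define
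\[
X_j=\frac{1-\zeta^{-j-1}s}{1-\zeta^{-j+1}s}\quad(j=0,1,2),\qquad Y_0=\frac{s^6+s^3+1}{s^6-s^3+1}.
\]
Then $X_0X_1X_2=1$. The set $|X_j|=1$ is given by $\zeta^{-j}s\in\R\cup\{\infty\}$, and $\arg X_j$ increases with $\zeta^{-j}s$. On this set $|Y_0|>1$ for $s^3>0$, and $|Y_0|<1$ for $s^3<0$. In the $t$-line these three circles lie in $|t|<4$, because $|t|\geq4$ implies $|s-\lambda|\leq|\lambda|/3$. Let $\Theta\subset C(\C)$ be their union in the embedded disc. It is open and closed in $\bigcup_j\{|X_j|=1\}$.

Let $k_0$ be a Galois number field containing $\zeta$ and $i$, over which $C,t,f,g,p,q$ are defined. By weak approximation, choose $a\in k_0\cap\R$ close to $1$ whose images under all other embeddings of $k_0\cap\R$ are close to $-1$. Put $k=k_0(\sqrt a)$ and $\theta=(1+i\sqrt a)/(1-i\sqrt a)$. Regard $C_k$ as a curve over $\Q$. Its complex components correspond to the embeddings $\sigma$ of $k$. We have $|\sigma\theta|=1$ exactly when $\sigma|_{k_0}$ is the identity or complex conjugation. Each of these components carries a copy of $\Theta$ or of its conjugate. Let $\Theta'$ be the union of the copies. On the other components, the curves $|\theta X_j|=1$ avoid the conjugates of $p$ and $q$.

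Let $\cK$ be the union of the curves $|\theta X_j|=1$, the conjugates of $p$ and $q$, and the zeros and poles of $f$ and $g$. Remove from $C_k$ finitely many fibres of $s$ over symmetric pairs of general points of $\Q(i)$, so that every component of the complement of $\cK$ loses a point. In the resulting affine curve $\cK$ is polynomially convex, by Runge's theorem on open Riemann surfaces. We apply Lemma \ref{lem:runge}, after subtracting a regular function with the required jets. This gives a regular function $Y_1$ over $\Q$ with the following properties:
\begin{itemize}
\item $Y_1$ is close to $Y_0$ near $\Theta'$ and near the conjugates of $p,q$, and close to $0$ near the rest of $\cK$;
\item $Y_1-1$ vanishes to order at least $3$ at $p$ and $q$;
\item $Y_1$ vanishes at the zeros and poles of $f$ and $g$.
\end{itemize}
Put $Y=Y_1^ng$ with $n$ large. Near $p$ we have $\log|Y|=n\Re(cs^3+O(s^4))+O(|s|^3)$ with $c$ close to $2$, and similarly near $q$ with $1/s$ in place of $s$. Hence $|Y|>1$ on the three open arcs $s^3>0$ of each copy of $\Theta$, and in sectors around them at $p$ and $q$. Likewise $|Y|<1$ on the three opposite arcs and in sectors around them. Moreover $|Y|<1$ near the other parts of the curves $|\theta X_j|=1$, and near the zeros and poles of $f$.

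Finally put $X=(\theta X_j)^\ell f^{\pm1}$ with $\ell$ large. The relation between $X$ and $Y$ is one-sided: a pole of $f^{\pm1}$ gives the place $(\infty,0)$, and the poles of $Y$ lie in the removed fibres. As $\ell\to\infty$, the set $|X|=1$ approaches the union of $\{|\theta X_j|=1\}$ and the zeros and poles of $f$. Near each circle of $\Theta'$ on which $|X_j|=1$, it is a $C^1$-close curve through the copies of $p$ and $q$. So the path in \eqref{eq:jensen2} consists of one arc from $p$ to $q$ for each $\sigma$ extending the identity of $k_0$, together with the conjugate arcs.

Let $Y^\natural\in\cO$ be the product of the functions $Y^\sigma$ over these $\sigma$. Constants of modulus $1$ contribute nothing to $\eta$, so we have shown that $-I(X_j^\ell f^{\pm1},Y^\natural)\in\cM$. Summing over $j$ gives $\mp3I(f,Y^\natural)\in\cM$. Thus
\[
nI(f,Y_1^\natural)+[k:k_0]\,I(f,g)\in\cV
\]
for all large $n$, where $Y_1^\natural$ is defined in the same way. Two consecutive values of $n$ give the lemma.
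\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
We first show that $I(f,g)\in\cV$ for all $g\in\cO$ when $f(0)=f(1)=1$. Such an $f$ is a quotient of two functions with values $1$ at $0$ and $-1$ at $1$. So we may assume instead that $f$ has these values. Let $G$ be the real polynomial of degree at most $1$ with $G(1)=|g(0)|$ and $G(-1)=|g(1)|$. Lemma \ref{lem:arc} applies to $f$ and $g/G(f)$. Modulo $\cL$, the number $2\pi I(f,G(f))$ is, after division by $2\pi$, computed by integrating $\eta(T,G(T))$ along the upper half of the unit circle. This gives $I(f,G(f))\equiv-m(G)/2\in\cL$, and the claim follows.

Next suppose that $f(1)=1$ and $g(0)=1$. By the claim, $I(f,g)$ modulo $\cV$ depends only on the values of $f$ and $g$ at $0$ and $1$. So we may take $f,g$ to be polynomials with $f(1/2)=g(1/2)=1$. The claim applies to each half of $[0,1]$ after rescaling, and again $I(f,g)\in\cV$.

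Now take an element of $\cR$. Deform its paths slightly and cut them at algebraic points into short arcs. Each arc joins the points $t=0,1$ of a disc $|t|\leq4$ in a rational local coordinate. Modulo $\cL$, the element is then $I(\kappa)$, for some $\kappa\in\Lambda^2\cO$ with $\kappa(0)=\kappa(1)$. Subtracting a constant symbol, we may assume that $\kappa(0)=\kappa(1)=0$.

Write $\cO\otimes\Q=\cO'\oplus\cO_0\oplus\cO_1$. Here $\cO'$ is the kernel of evaluation at both points, and $\cO_i$ is trivial at $1-i$ and maps isomorphically onto $\Qb^\times\otimes\Q$ by evaluation at $i$. The components of $\kappa$ in $\Lambda^2\cO_0$ and $\Lambda^2\cO_1$ vanish. Hence $\kappa\in\cO'\wedge\cO+\cO_0\wedge\cO_1$, and these are the two cases just treated.
\end{proof}

\section{Construction of the model}\label{sec:model}

Let $V,x,y,z$ be as in Theorem \ref{thm:general}, with $K_0=\Q(V)$, and let $t\in H_2^{\mathrm{tr}}(K_0)$. In this section we assume that $x$ and $y$ are squares and that $z$ is non-constant. Multiplication by $2$ gives a tower
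\[
K_0\subset K_1\subset K_2\subset K_3
\]
of extensions of degree $4$, in which every field is isomorphic to $K_0$.

Choose an affine open set $U_0\subset V$ with trivial tangent bundle, on which $x,y,z$ are units, and whose normalisations $U_j$ in the $K_j$ are \'etale over it. Replacing $t$ by a multiple, we represent it by an integral cycle $\gamma_0$ in $U_0(\C)$. Let $\gamma_j$ be its full preimage in $U_j(\C)$, with class $t_j\in H_2^{\mathrm{tr}}(K_j)$.

To blow up an algebraic point will always mean to blow up all its Galois conjugates. A blow-up $\widetilde U_0$ of $U_0$ gives blow-ups $\widetilde U_j$ by base change.

\subsection{An analytic sheet}
Let $\cB\subset U_0(\Qb)$ be finite, and let $s_3:\Omega\to\widetilde U_3(\C)$ be a holomorphic section over an open subset of $\widetilde U_0(\C)$. It induces sections $s_j$ for $j\leq 3$. A point of $U_j$ above $\cB$ is called \emph{marked} if it lies in the image of $s_j(\Omega)$. We will need the following condition.
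\begin{enumerate}
\item[(G)] Above each $p\in\cB$ there are one or two marked points of $U_3$. If $\sigma\in\Gal(\Qb/\Q)$ and $\sigma p$ lies in the image of $\Omega$, then $\sigma p\in\cB$, and $\sigma$ maps the marked points above $p$ onto those above $\sigma p$.
\end{enumerate}

\begin{lem}\label{lem:analytic}
There are a finite set $\cB\subset U_0(\Qb)$, a sheet $(S,f)$ in the blow-up $\widetilde U_0$ at $\cB$, and a section $s_3$ on the relatively compact domain $\Omega$ of $f$, with the following properties. All these data are symmetric, $S$ has no real point, (G) holds, and $s_3(S)$ has class $\gamma_3+\bar\gamma_3$.
\end{lem}

\begin{proof}
\emph{The surface.} Represent $\gamma_3$ by a map $\iota:D\to U_3(\C)$, where $D$ is a closed connected oriented surface of genus $g\geq2$. The commutator of the permutations $a\mapsto a+1$ and $a\mapsto-a$ of $\Z/(2g-1)\Z$ is a full cycle. So there is an orientation-preserving covering $f:D\to T^2$ of degree $2g-1$, ramified at a single point $o$, with $f(o)=\one$. Give $D\setminus\{o\}$ the real analytic structure induced by $f$. At $o$ use a chart $w$ in which the angular coordinates of $f$ satisfy
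\begin{equation}\label{eq:branch}
\theta_1+i\theta_2=w^g/\bar w^{\,g-1}.
\end{equation}
This map is homogeneous of degree $1$ and multiplies angles by $2g-1$. It therefore lifts to a local analytic diffeomorphism between the real blow-ups at $o$ and $\one$.

\emph{The immersion.} Gromov's $h$-principle states that a map from a real $n$-manifold to a complex $n$-manifold is homotopic to a totally real immersion, provided that it is covered by a complex bundle isomorphism from the complexified tangent bundle of the source to the tangent bundle of the target \cite[\S2.4.5]{Gro}, \cite[\S19.3]{EM}. In our case both bundles are trivial. So we may assume that $\iota$ is a totally real immersion. Extend $\iota$ and $f$ symmetrically to $D^\sharp=D\sqcup\bar D$, and let $\iota_0:D^\sharp\to U_0(\C)$ be the projection of $\iota$.

Call two totally real planes in $\C^2$ \emph{separated} if no complex line through $0$ meets both nontrivially. We arrange that $\iota_0$ has only finitely many multiple points, that they are double points with separated tangent planes, and that $\iota_0(o)$ is not one of them. For this we use a local modification. A plane transversal to $\R^2$ has the form $(A+i)\R^2$, with $A$ a real matrix. It is totally real if $\pm i$ are not eigenvalues of $A$, and it is separated from $\R^2$ if $A$ has no real eigenvalue. The matrices with eigenvalues $\pm i$ have codimension $2$. So we can join $A=A_0$, through matrices $A_u$ avoiding them, to a matrix $A_1$ without real eigenvalues. In a very small ball, replace a branch
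\[
v\mapsto(A+i)v+O(|v|^2)\qquad\text{by}\qquad v\mapsto(A_{\chi(\log|v|)}+i)v+O(|v|^2),
\]
where $\chi$ passes very slowly from $0$ to $1$ as $|v|$ decreases. The new branch is totally real. In this ball it meets a given surface tangent to $\R^2$ only at the origin.

First make $\iota_0$ transversal to $U_0(\R)$, at distinct points, and apply the modification there in real coordinates. The complex lines meeting the new tangent plane form a circle in one hemisphere of $\PP^1(\C)\setminus\PP^1(\R)$. Hence this plane is separated from its conjugate. Then put $\iota_0$ in general position away from these points, and apply the modification at the remaining double points. All changes are made on $D$, extended symmetrically, and lifted to $U_3$.

The conditions obtained are open. Analytic functions on a compact real analytic manifold are dense in the smooth topology \cite{Gra}, so we may take $\iota$ real analytic.

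\emph{The special points.} Let $\cB$ consist of the double points of $\iota_0$ and the points $\iota_0(o)$, $\iota_0(\bar o)$. Each of them determines an unordered pair of lifts to $U_3$, possibly equal. Such pairs are the points of a finite \'etale cover of $U_0$, and the pair at a real double point is a real point. Apply Lemma \ref{lem:points}(2) to this cover. After a small analytic perturbation of $\iota$, each $p\in\cB$ is algebraic, its pair of lifts is defined over $\Q(p)$, and its only conjugates in $\cB$ are $p$ and $\bar p$. Torsion points are dense in $T^2$, so in the same step we can make the values of $f$ at the preimages of $\cB$ torsion. A further perturbation, fixing these preimages, makes $\iota_0$ miss the other conjugates of the points of $\cB$. Replace $f$ by a power, so that $f=\one$ on $\iota_0^{-1}(\cB)$.

Let $S\subset\widetilde U_0(\C)$ be the strict transform of $\iota_0(D^\sharp)$. Separated planes give disjoint circles on an exceptional curve. So $S$ is an embedded, totally real, analytic surface, consisting of two disjoint conjugate halves. The map $f$ is analytic on $S$, and extends holomorphically to a small symmetric tubular neighbourhood $\Omega$. It satisfies Definition \ref{def:sheet}, by \eqref{eq:branch} at $o$ and because $f$ is a local diffeomorphism elsewhere. The lift $\iota$ gives the section $s_3$, and (G) holds for $\Omega$ small. Complex conjugation preserves the orientation of $T^2$, so the class is $\gamma_3+\bar\gamma_3$.
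\end{proof}

\subsection{Two polyhedra}
The sheet $S$ need not be rationally convex. We get around this by allowing further points of indeterminacy on it. Fix a symmetric polynomially convex compact set $\cK\subset U_0(\C)$ whose interior contains the image of $\Omega$. Let $\widetilde\cK$ be its preimage in $\widetilde U_0(\C)$.

\begin{lem}\label{lem:poly}
We can perturb $f$, replace it by a power, and add to $\cB$ finitely many points of $S\setminus\cE$ at which $f=\one$, in such a way that the following holds. The set $\Omega$ is unchanged, and the symmetry, the class and condition (G) are preserved. There are two finite families $(A_k,B_k)_{k\in J_1}$ and $(A_k,B_k)_{k\in J_2}$ of sections over $\Q$ of a line bundle on $\widetilde U_0$, such that:
\begin{enumerate}
\item for $j=1,2$, a point of $\widetilde\cK$ with $|A_k|\leq|B_k|$ for all $k\in J_j$ lies in $\Omega$;
\item on the blow-up $\widehat U_0$ of $U_0$ at the enlarged set $\cB$, every $A_k/B_k$ is regular and of modulus $<1$ along the strict transform $\widehat S$ of $S$;
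\item at each point of $\widetilde U_0$ above $\cB$, in at least one of the two families no $B_k$ vanishes.
\end{enumerate}
\end{lem}

\begin{proof}
Take a high power of a very ample line bundle. Let $q\in\widetilde\cK\setminus\Omega$. Since $S$ has no real point, the real sections vanishing at $q$ take arbitrary complex values at any given point of $S$. By Sard's theorem, a general such section $B$ vanishes transversally on $S$, at finitely many points, none of them on $\cE$. Choose a real section $A$ which vanishes at these points but not at $q$. Then $A/B$ is bounded on $S$, and we scale $A$ so that the bound is $1/2$. Finitely many of the open sets $\{|A|>|B|\}$ cover $\widetilde\cK\setminus\Omega$. This remains true after small perturbations.

Take two copies of this finite family. Perturb the $B_k$ to sections over $\Q$, no two of which have a common zero on $S\cup\cE$. Let $p$ be a zero of $B_k$ on $S$. Apply Lemma \ref{lem:points}(1) to the normalisation of the curve $B_k=0$ in $U_3$, at the point $s_3(p)$. We obtain an algebraic zero $p'$ of $B_k$, arbitrarily close to $p$, such that $s_3(p')$ and its complex conjugate are its only Galois conjugates above $\cK$. Make these choices symmetrically, and add the points $p'$ to $\cB$. Then (G) and (3) hold.

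Multiply $f$ by $\exp(h)$, where $h$ is a small pair of regular functions on $U_0$ with real coefficients. We choose $h$ to vanish at the old points of $\cB$ and to make each $f(p')$ torsion. By Lemma \ref{lem:stable} we get a nearby sheet. It meets the curves $B_k=0$ transversally, exactly at the points $p'$. After raising $f$ to a power we have $f(p')=\one$.

Perturb $A_k$ so that it vanishes at the points $p'$ lying on $B_k=0$. Then multiply it by a regular function which is close to $1$ on $\cK$ and vanishes at their conjugates outside $\cK$; such a function exists by Lemma \ref{lem:runge}. Now $A_k$ vanishes on full Galois orbits, so it is a limit of sections over $\Q$ with the same property. The bound for $|A_k/B_k|$ on the sheet is stable under $C^1$-small changes that keep the common zeros and the transversality. This gives (2), and (1) persists.
\end{proof}

\subsection{The coordinates $X$ and $Y$}

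\begin{prop}\label{prop:XY}
There are $X,Y\in K_2^\times$ and a symmetric sheet $S_2\subset\widehat U_2(\C)$ for the map $(X,Y)$, with a symmetric lift $S_3\subset\widehat U_3(\C)$ of class $\gamma_3+\bar\gamma_3$, such that:
\begin{enumerate}
\item at every point of an exceptional curve meeting $S_2$, one of $X,Y$ is regular with value $1$;
\item on a smooth projective model of $K_2$ on which $X,Y,z$ are morphisms to $\PP^1$, the function $z$ is finite wherever $|X|=|Y|=1$;
\item $\langle X\wedge Y\wedge z,t_2\rangle=24^2\langle x\wedge y\wedge z,t\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $f=(X_0,Y_0)$. We first construct $X_1\in K_2$ which approximates $X_0^{24}$ and has norm $x^{24}$ in $K_1$.

Define functions $\beta$ and $\psi$ on the points of $U_2$ above $\cB$, as follows. The fibre above a marked point of $U_1$ has four points, one or two of which are marked. On such a fibre we use the values
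\[
\begin{array}{l|cc|cc}
&\beta\text{ (marked)}&\beta\text{ (other)}&\psi\text{ (marked)}&\psi\text{ (other)}\\\hline
\text{one marked point}&1&x^2&0&0\\
\text{two marked points}&1&x^3&-2\log x&\log x
\end{array}
\]
On all other fibres put $\beta=1$ and $\psi=0$. By (G), the values of $\beta$ are compatible with the Galois action. So $\beta$ extends to a regular function on $U_2$ over $\Q$. Since $x$ is a square, the logarithms can be chosen symmetrically. So $\psi$ extends to a regular function with real coefficients.

Let $\Omega_2$ be the preimage of $\Omega$ in $\widetilde U_2(\C)$. The preimage of $s_1(\Omega)$ is open and closed in $\Omega_2$. It is the disjoint union of $s_2(\Omega)$ and a triple cover $\Omega'$ of $\Omega$. Let $\psi_0$ be the mean of $\psi$ over the fibres of $\Omega'\to\Omega$. Define a symmetric holomorphic function on $\Omega_2$ by
\[
\varphi=\begin{cases}X_0^6&\text{on }s_2(\Omega),\\ (x/X_0)^2\exp(\psi-\psi_0)&\text{on }\Omega',\\ \beta&\text{elsewhere.}\end{cases}
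\]
Its product over each fibre above $s_1(\Omega)$ is $x^6$. Above $\cB$ we have $X_0=1$ and $\psi_0=0$, so the table shows that $\varphi=\beta$ there.

Let $W\subset\widetilde U_2\times\mathbb{A}^{J_2}$ be the closure of the graph of $(A_k/B_k)_{k\in J_2}$. It is proper over $U_0\times\mathbb{A}^{J_2}$. By Lemma \ref{lem:poly}(1), its part above the product of $\cK$ and the closed unit polydisc projects into $\Omega_2$. Let $\cI$ be the ideal sheaf generated by the ideal of the Galois orbit of $\cB$. By (G), the function $\varphi-\beta$ is a holomorphic section of $\cI$ above $\Omega_2$. Lemma \ref{lem:runge} gives $b\in\beta+H^0(W,\cI)$ approximating $\varphi$. By Lemma \ref{lem:poly}(2), the approximation is uniform on the preimage of a fixed neighbourhood of $\widehat S$. Put
\[
X_1=\frac{b^4x^6}{\Nm_{K_2/K_1}b}.
\]
Then $\Nm_{K_2/K_1}X_1=x^{24}$, and $X_1$ is as close as we wish to $X_0^{24}$ on a fixed neighbourhood of $s_2(\widehat S)$. On the exceptional curves above the marked points we have $b=1$ and $\Nm b=x^6$, so $X_1=1$. Moreover $X_1$ is regular at those points of these curves whose image in $\widetilde U_0$ is not a zero of any $B_k$ with $k\in J_2$.

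The same construction for $K_1/K_0$, with $y,Y_0,J_1$ in place of $x,X_0,J_2$, gives $Y_1\in K_1$ of norm $y^{24}$. By Lemma \ref{lem:stable}, the pair $(X_1,Y_1)$ defines a sheet close to $s_2(\widehat S)$, and $s_3$ lifts it. Property (1) for this pair follows from Lemma \ref{lem:poly}(3). Property (3) follows by applying Lemma \ref{lem:pairing}(3) twice.

It remains to achieve (2). Let $h\in\Q[T]$ be monic of degree $d\geq1$ and vanish on $z(\cB)$. Put
\[
X=X_1(1+\epsilon h(z)),\qquad Y=Y_1(1+\epsilon'h(z)^\ell),
\]
where $\epsilon\in\Q_{>0}$ is small, $\ell$ is large, and $\epsilon'\in\Q_{>0}$ is small in terms of $\ell$. The sheet persists, and so does (1). Property (3) persists by Lemma \ref{lem:pairing}(2).

Take a smooth projective model on which $z$, $X_1z^d$ and $Y_1$ are morphisms. Near the curve $z=\infty$ the function $X$ is a morphism, and on this curve it equals $\epsilon X_1z^d$. Only finitely many points of the curve lie on a component of the divisor of $Y_1$ that is not contained in it. We choose $\epsilon$ so that $|X|\neq1$ at these points. At all other points of the curve, $1/Y$ is regular and zero once $\ell$ is large. Passing to a common resolution gives (2) on any model.
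\end{proof}

\subsection{The coordinate $Z$}
Blow up also the finitely many points of $S_2\setminus\cE$ at which $(X,Y)=\one$. They are algebraic, and Proposition \ref{prop:XY} remains true. We keep the notation $\widehat U_j$, $S_j$ for $j=2,3$.

\begin{prop}\label{prop:Z}
There is $Z\in K_3^\times$, invertible along $S_3$, such that:
\begin{enumerate}
\item $K_3=\Q(X,Y,Z^k)$ for every $k\geq1$;
\item above the complement of a null set in $T^2$, the Deninger cycle of $(X,Y,Z)$ is $S_3$;
\item $\Nm_{K_3/K_2}Z\in\Q^\times z^4$.
\end{enumerate}
\end{prop}

\begin{proof}
The functions $a_1=2-X-X^{-1}$, $a_2=2-Y-Y^{-1}$ and $a_3=(X-X^{-1})(Y-Y^{-1})$ generate the square of the ideal of $\one$ in $\Gm^2$. Hence
\[
G'=\operatorname{Spec}\Q\Bigl[X^{\pm1},Y^{\pm1},\frac{a_1}{a_1+a_2},\frac{a_3}{a_1+a_2}\Bigr]
\]
is an affine open subset of $\widetilde G$. It contains $\widetilde T$. On $\widetilde T$, the complex conjugate of each coordinate is again a coordinate. By the Stone--Weierstrass theorem, $\widetilde T$ is polynomially convex in $G'$.

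Compactify $\widehat U_2$ and blow up points outside $S_2$, to obtain a smooth projective surface $V_2$ on which $z$ and the map to the blow-up of $\PP^1\times\PP^1$ at $\one$ are morphisms. Let $V_3$ be its normalisation in $K_3$, and $\Sigma\subset V_3(\C)$ the preimage of $\widetilde T$. By the definition of a sheet, $S_3$ is open and closed in the compact set $\Sigma$. The function $z$ is bounded on $\Sigma$ and invertible along $S_3$.

Choose a general non-real point $w\in G'(\C)\setminus\widetilde T$, and a point $w_1\in V_3(\C)$ above it. Apply Lemma \ref{lem:runge} to the preimage of $G'$ in $V_3$ and the set $\widetilde T\cup\{w,\bar w\}$. We get $b\in K_3$ which is close to $2$ on $S_3\cup\{w_1,\bar w_1\}$, and close to $1$ at all other points above this set. The function
\[
c=\frac{b^4}{3\Nm_{K_3/K_2}b}
\]
is close to $8/3$ on $S_3\cup\{w_1,\bar w_1\}$, and close to $1/6$ or $1/3$ at the other points.

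Put $Z=zc^\ell$ with $\ell$ large. Then $|Z|>1$ on $S_3$ and $|Z|<1$ on $\Sigma\setminus S_3$, which gives (2). Property (3) is clear. On the fibre above $w$, the function $|Z|$ has a strict maximum at $w_1$. So the characteristic polynomial of $Z^k$ over $\Q(X,Y)$ has a simple root. Being a power of an irreducible polynomial, it is irreducible. This proves (1).
\end{proof}

\section{Calculation}\label{sec:calc}

We prove the following statement, which contains Theorem \ref{thm:general}.

\begin{thm}\label{thm:class}
Let $V,x,y,z$ be as in Theorem \ref{thm:general}, and let $t\in H_2^{\mathrm{tr}}(\Q(V))$. Let $\rho$ be any real number in the class $\langle x\wedge y\wedge z,t\rangle\in\R/\cR$. Then $V$ has a birational model $P=0$, with $P\in\Q[X,Y,Z]$ absolutely irreducible, such that $m(P)=r\rho$ for an integer $r\geq1$.
\end{thm}

\begin{proof}
If $z$ is constant, the class is zero by Lemma \ref{lem:pairing}(2), and we replace $(x,y,z)$ by $(1,1,z')$ with $z'$ non-constant. Squaring $x$ and $y$, or multiplying $t$, only multiplies $\rho$ by a positive integer. So we may use the functions $X,Y,Z$ of \S\ref{sec:model}. Let $P_1$ be their irreducible relation.

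The oriented chain $S_3\setminus\cE$ has its boundary on the exceptional curves which meet $S_3$. These curves are spheres, so we can close it up by a combination of the regions into which $S_3$ cuts them. Adding multiples of the curves, we obtain a cycle $c$ in $\widehat U_3(\C)$ orthogonal to all exceptional curves. Its class is therefore $t_3+\bar t_3$. On the added regions $X=Y=1$, so $\eta(X,Y,Z)$ vanishes there. The functions $X,Y,Z$ are invertible along $S_3$, and by Proposition \ref{prop:XY}(1) the cycle $c$ satisfies the hypotheses of Lemma \ref{lem:meet}. Using \eqref{eq:jensen} and Lemmas \ref{lem:mA} and \ref{lem:pairing}, we get in $\R/\cR$
\[
m(P_1)=2\langle X\wedge Y\wedge Z,t_3\rangle=8\langle X\wedge Y\wedge z,t_2\rangle=r_0\rho,\qquad r_0=8\cdot24^2 .
\]

By Proposition \ref{prop:two} there are an integer $k\geq1$, a product $A$ of one-sided polynomials, and $c_1\in\Q^\times$ such that
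\begin{equation}\label{eq:error}
k\bigl(r_0\rho-m(P_1)\bigr)=m(A)+\log|c_1|.
\end{equation}
Let $\check A$ be the reciprocal polynomial, that is $A(1/X,1/Y)$ with its denominator cleared. No factor of $\check A$ is one-sided, so $A$ and $\check A$ are coprime. Replacing $A$ by $A(X^\ell,Y)$ preserves the measure and keeps the factors one-sided. It multiplies by $\ell$ the ratios $\ord Y/\ord X$ at the places $(\infty,0)$. Taking $\ell$ large, we may therefore assume that $A\check A$ is coprime to the leading and constant coefficients of $P_1$ in $Z$.

Let $n=[K_3:\Q(X,Y)]$ and put
\[
Z'=Z^{nk}A/\check A .
\]
By Proposition \ref{prop:Z}(1), the functions $X,Y,Z'$ generate $K_3\cong\Q(V)$. Their irreducible relation $P$ is absolutely irreducible, because $V$ is geometrically irreducible. On $T^2$ we have $|A|=|\check A|$. So the integral in \eqref{eq:jensen} for $P$ is $nk$ times the one for $P_1$.

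By Gauss's lemma, the exponent of a prime of $\Q[X,Y]$ in $P^*$ is $\sum_vf_v\max(0,-v(Z'))$. Here $v$ runs over the normalised valuations of $K_3$ above the prime, and $f_v$ is the residue degree. The function $Z$ is a unit above every prime dividing $A\check A$. It follows that $P^*=c_2(P_1^*)^{nk}\check A^n$ with $c_2\in\Q^\times$. Together with \eqref{eq:error}, this gives
\[
m(P)=nk\,m(P_1)+n\,m(A)+\log|c_2|=nkr_0\,\rho+\log|c_2c_1^{-n}| .
\]
Multiplying $P$ by $c_1^n/c_2$ completes the proof.
\end{proof}

\section{Eisenstein symbols and Shokurov cycles}\label{sec:modular}

\subsection{Universal elliptic curves}
For $N\geq5$, let $E=E_1(N)$ be the universal elliptic curve over $\Q$ with a point of order $N$. On its fibre $\C/(\Z+\tau\Z)$ we use the coordinate $v$, and the point is $v=1/N$. A group $H\subset(\Z/N\Z)^\times$ acts on $E$ by multiplying this point. If $-1\notin H$, then $H$ acts faithfully on the base. The quotient $E/H$ is then an elliptic surface with a section, and it is our model of $E(\Gamma_H(1,N))$.

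The substitution $\tau\mapsto M\tau$ identifies $\cS_3(\Gamma_H(M,N))$ with $\cS_3(\Gamma_H(1,MN))$, preserving the Fourier coefficients. The surface $E(\Gamma_H(M,N))$ is the quotient of $E(\Gamma_H(1,MN))$ by the subgroup generated by $v=1/M$, and this defines its $\Q$-structure. The dual isogeny maps it onto $E(\Gamma_H(1,MN))$. By Lemma \ref{lem:pairing}(3), pulling back a symbol and a class multiplies their pairing by the degree. So Theorem \ref{thm:main} follows from Theorem \ref{thm:class} and the next proposition.

\begin{prop}\label{prop:modular}
Let $K$ be the function field of $E/H$, and $\cS=\cS_3(\Gamma_H(1,N))$. There are $u,x,y\in K^\times$ such that, for every $F\in\cS$ with rational coefficients, $L'(F,0)$ represents $\langle u\wedge x\wedge y,t\rangle$ for some $t\in H_2^{\mathrm{tr}}(K)$.
\end{prop}

Since $t$ may be multiplied by rational numbers, it suffices to find $u,x,y$ in $K^\times\otimes\Q$. For the same reason we may work on $E$ with $H$-invariant classes.

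Let $\overline E$ be the smooth minimal compactification of $E$. The map $G\mapsto\omega_G=G(\tau)\,d\tau\wedge dv$ identifies the cusp forms of weight $3$ with the holomorphic $2$-forms on $\overline E$. The orthogonal complement of the algebraic classes is $H^{2,0}\oplus H^{0,2}$ \cite{Shi}. Let $\bH$ be the $\Q$-vector space of $H$-invariant rational classes in this complement. Thus $\bH_\C=\cS\oplus\overline\cS$.

Let $\mathbb T$ be the $\Q$-algebra generated by all Hecke operators $T_n$ on $\cS$. It acts on $\bH$ by correspondences. The pairing $(T,G)\mapsto a_1(TG)$ identifies $\cS$ with $\operatorname{Hom}(\mathbb T,\C)$, and the space $\cS_\Q$ of forms with rational coefficients with $\operatorname{Hom}(\mathbb T,\Q)$ \cite[\S12]{DI}. The series $T(s)=\sum T_nn^{-s}$ therefore extends to an entire function with values in $\mathbb T\otimes\C$, and $T(0)=0$. Its derivative $T'(0)$ lies in $\mathbb T\otimes\R$ and satisfies $a_1(T'(0)G)=L'(G,0)$.

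\subsection{The symbol}
Put $\zeta=e^{2\pi i/N}$, $q=e^{2\pi i\tau}$ and $w=e^{2\pi iv}$. The Siegel units $g_{0,b}$ are elements of $\cO(Y_1(N))^\times\otimes\Q$, and $H$ permutes them by multiplying $b$ \cite[\S1]{Kato}. Let $u=\prod_{b\in H}g_{0,b}$.

Let $\alpha$ and $\beta$ be $H$-invariant divisors of degree zero on $\Z/N\Z$ with rational coefficients. Let $x\in\Q(E)^\times\otimes\Q$ be the element with horizontal divisor $\sum\alpha(j)(v=j/N)$ whose translates by the multiples of $1/N$ have product $1$. It is unique, hence $H$-invariant, and it has no vertical divisor on $E$. Define $y$ from $\beta$ in the same way, and put $\xi=u\wedge x\wedge y$. With $\hat\alpha(m)=\sum_j\alpha(j)\zeta^{-jm}$, set
\[
\phi(m)=\hat\alpha(m)\hat\beta(-m)-\hat\alpha(-m)\hat\beta(m),\qquad \mathrm{Eis}_\phi=\sum_{m,n\geq1}\phi(m)n^2q^{mn}.
\]
The function $\phi$ is a rational combination of the functions $\zeta^{bm}-\zeta^{-bm}$, so $\bar\phi=-\phi$. Accordingly $\mathrm{Eis}_\phi$ is a combination of the weight $3$ Eisenstein series $F^{(3)}_{0,b}$ of \cite[\S3]{Bru17}. The diamond operator $\langle k\rangle$ replaces $\phi(m)$ by $\phi(km)$.

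\begin{lem}\label{lem:mean}
Write $\dlog x\wedge\dlog y=\Phi\,d\tau\wedge dv$. The mean of $\Phi$ over the fibre above $\tau$ is $4\pi^2\mathrm{Eis}_\phi(\tau)$.
\end{lem}

\begin{proof}
Average $\Phi$ over the translations by multiples of $1/N$. The result is an elliptic function with at most simple poles, all having the same residue. It is therefore constant, and equal to the constant term of $\Phi$ as a Laurent series in $w$. For $|q|<|w|<1$, the product formula for the theta function gives, up to an additive constant,
\[
\log x=-\sum_{m\neq0}\hat\alpha(m)c_mw^m,\qquad c_m=\frac1{m(1-q^m)},
\]
and similarly for $y$. So the constant term of $\dlog x\wedge\dlog y$ is
\[
-\sum_{m\geq1}\phi(m)\,m\,q\frac{d}{dq}(c_mc_{-m})\ \frac{dq}q\wedge\frac{dw}w .
\]
Since $c_mc_{-m}=m^{-2}\sum_{n\geq1}nq^{mn}$, the lemma follows.
\end{proof}

\subsection{Periods of the symbol}
We identify $h\in\bH_\C$ with its representative of type $(2,0)+(0,2)$, and put
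\[
R(h)=\frac1{4\pi^2}\int_{\overline E(\C)}\eta(\xi)\wedge h .
\]

\begin{lem}\label{lem:dual}
If $h\in\bH$ and $t$ is its Poincar\'e dual, then $R(h)$ represents $\langle\xi,t\rangle$.
\end{lem}

\begin{proof}
Write $v=a\tau+b$ with $a,b$ real. Near the cusp $\infty$, the form $\omega_G$ has the exponentially decreasing primitive
\[
\Bigl(\int_{i\infty}^\tau G(\tau')\tau'\,d\tau'\Bigr)da+\Bigl(\int_{i\infty}^\tau G(\tau')\,d\tau'\Bigr)db,
\]
and similarly at the other cusps. Cutting off these primitives, we write $h=h_c+d\psi$, where $h_c$ has compact support in $E(\C)$ and $\psi$ decreases exponentially. The form $h_c$ is invariant under translation by $1/N$ and vanishes on the torsion sections.

The class of $h_c$ in $H^2_c(E(\C))$ is rational, by the Manin--Drinfeld argument. Indeed, its integrals over cycles going to the cusps are those of $h$, so $h\mapsto[h_c]$ commutes with $T_p$ for a prime $p\equiv1\pmod N$. On the kernel of $H^2_c(E(\C))\to H^2(\overline E(\C))$, which comes from the cusps, $T_p$ acts by $1+p^2$. This number is not an eigenvalue on cusp forms. So the equivariant lift is unique, and hence rational.

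The dual class of $h_c$ is orthogonal to the torsion sections. It is therefore represented by a rational cycle $\gamma$ avoiding the sections $v=j/N$, and we may take $\gamma$ invariant under translation by $1/N$. Let $\eta_0$ be the average of $\eta(\xi)$ under these translations. The product of the tame symbols of $x,y$ along all the sections is $1$, by Weil reciprocity. Hence $\eta_0$ has no residues and is a closed current on $E(\C)$. We get
\[
\int_\gamma\eta(\xi)=\int_\gamma\eta_0=\int\eta_0\wedge h_c=\int\eta_0\wedge h=\int\eta(\xi)\wedge h .
\]
In the third equality the boundary terms vanish, because $\eta_0$ has logarithmic singularities along the fibres above the cusps and $\psi$ decreases exponentially.
\end{proof}

For $G\in\cS$, let $L(G,\phi,s)$ be the analytic continuation of $\sum\phi(m)a_m(G)m^{-s}$.

\begin{lem}\label{lem:rankin}
For every $G\in\cS$ we have $R(\omega_G)=-\dfrac{|H|}{8\pi^2}\,L(T'(0)G,\phi,2)$.
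\end{lem}

\begin{proof}
The $(0,2)$-part of $\eta(\xi)$ is $-\frac43\sum_{\mathrm{cyclic}}\log|u|\,\bar\partial\log|x|\wedge\bar\partial\log|y|$. Integration by parts on $\overline E$ shows that the three terms have the same integral against $\omega_G$. Hence
\[
R(\omega_G)=-\frac1{4\pi^2}\int\log|u|\;\overline{\dlog x\wedge\dlog y}\wedge\omega_G .
\]
Let $d\nu=G\,\overline{\mathrm{Eis}_\phi}\,\Im\tau\;d\Re\tau\,d\Im\tau$, a complex measure on $Y_1(N)(\C)$. It is $H$-invariant. Integrating over the fibres by Lemma \ref{lem:mean}, we find
\[
R(\omega_G)=-4|H|\int\log|g_{0,1}|\,d\nu .
\]
By Kronecker's second limit formula \cite[Ch.~I]{Sie} and the functional equation, the series
\[
\mathcal Z(\tau,s)=\sum_{(c,d)\equiv(0,1)\ (N)}\frac{(\Im\tau)^s}{|c\tau+d|^{2s}}
\]
has the expansion $-2s\log|g_{0,1}(\tau)|+O(s^2)$ at $s=0$. Sort the terms by $k=\gcd(c,d)$ and unfold. For $\Re s$ large this gives
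\[
\int\mathcal Z(\tau,s)\,d\nu=-\frac{\Gamma(s+2)}{(4\pi)^{s+2}}\sum_{(k,N)=1}k^{-2s}\sum_{m,n\geq1}\frac{\phi(km)\,a_{mn}(\langle k\rangle G)}{m^{s+2}n^s}.
\]
We have $a_m(T_nG)=\sum k^2a_{mn/k^2}(\langle k\rangle G)$, summed over the common divisors $k$ of $m,n$ that are prime to $N$. So the triple sum equals $L(T(s)G,\phi,s+2)$. Differentiating at $s=0$ gives $\int\log|g_{0,1}|\,d\nu=L(T'(0)G,\phi,2)/(32\pi^2)$.
\end{proof}

Let $\sigma_b$ be the Shokurov cycle \cite{Sho} swept out by the loop $[0,1]\cdot(N\tau-b)$, as $\tau$ runs vertically from $b/N$ to $\infty$. Termwise integration, justified by analytic continuation, gives
\[
\int_{\sigma_b}\omega_G=\int_{b/N}^{i\infty}G(\tau)(N\tau-b)\,d\tau=-\frac N{4\pi^2}\,L(G,m\mapsto\zeta^{bm},2).
\]
The loop $N\tau-b$ is a multiple of the vanishing cycle at $b/N$. The loops $N\tau\pm b$ differ by a multiple of the vanishing cycle at $\infty$. Hence $\sigma_b-\sigma_{-b}$ can be closed up by chains in the singular fibres, on which $\omega_G$ vanishes. It follows that there is a linear form $\mu:\bH\to\Q$ with
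\[
\mu(\omega_G)=-\frac{|H|}{8\pi^2}L(G,\phi,2)\qquad(G\in\cS).
\]
The linear forms $R$ and $\mu\circ T'(0)$ are real on $\bH_\R$, and they agree on holomorphic forms by Lemma \ref{lem:rankin}. So they are equal. For $h\in\bH_\C$, let $F_h=\sum_n\mu(T_nh)q^n$ be the cusp form corresponding to $T\mapsto\mu(Th)$. We have proved that
\begin{equation}\label{eq:RL}
F_h\in\cS_\Q\quad\text{and}\quad R(h)=L'(F_h,0)\qquad(h\in\bH).
\end{equation}

\subsection{Proof of Proposition \ref{prop:modular}}
The space $\cS$ has a basis of forms $f(d\tau)$, where $f$ runs over finitely many newforms. Since $-1\notin H$, there is an odd Dirichlet character $\chi$ modulo $N$ which is trivial on $H$. The $L$-function of a newform of weight $3$ does not vanish on the line $\Re s=2$ \cite{JS}. The nonzero inverse roots of its Euler factors have modulus $p$ or $p^{1/2}$, by Deligne's theorem and the theory of newforms \cite{Del,Li}. Applying this to the twist of $f$ by $\chi$, we get $L(f,\chi,2)\neq0$.

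Take $\alpha=\sum_{b\in H}((b)-(0))$. Then $\hat\alpha(m)\neq0$ for $m\not\equiv0\pmod N$. As $\beta$ varies, the functions $\phi$ therefore span over $\C$ all odd $H$-invariant functions on $\Z/N\Z$, including $\chi$. So for each $f$ the linear form $\beta\mapsto L(f,\phi,2)$ is nonzero. Fix a rational $\beta$ such that $L(f,\phi,2)\neq0$ for every $f$.

Let $\mathcal N=\{F_h:h\in\bH\}$, a $\mathbb T$-submodule of $\cS_\Q$. Let $\mathrm{pr}:\cS\to\cS$ be the linear map sending each $f(d\tau)$ to $f$. It commutes with automorphisms of $\C$, so it preserves $\cS_\Q$. Since $L(f,0)=0$, we have $L'(\mathrm{pr}\,G,0)=L'(G,0)$ for all $G\in\cS$.

For $h=\omega_f$, the form $F_h$ has first coefficient $\mu(\omega_f)\neq0$, and it has the same eigenvalues as $f$ at the primes not dividing $N$. Hence $\mathcal N\otimes\C$ contains a normalised eigenform $f^\flat=\sum_dc_df(d\tau)$ for the whole algebra $\mathbb T$. Comparing Euler products shows that $\sum c_dd^{-s}$ is a product of factors $1-\lambda p^{-s}$, where $\lambda$ is an inverse root of an Euler factor of $f$. No such $\lambda$ equals $1$. So $\mathrm{pr}(f^\flat)=(\sum c_d)f$ is a nonzero multiple of $f$.

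Thus $\mathrm{pr}(\mathcal N\otimes\C)=\mathrm{pr}(\cS)$, and therefore $\mathrm{pr}(\mathcal N)=\mathrm{pr}(\cS_\Q)$. Given $F\in\cS_\Q$, choose $h\in\bH$ with $\mathrm{pr}\,F_h=\mathrm{pr}\,F$. Then $R(h)=L'(F,0)$ by \eqref{eq:RL}, and Lemma \ref{lem:dual} completes the proof of the proposition. Theorem \ref{thm:main} follows. \qed

\section{Examples}\label{sec:examples}

\subsection{The surface $E_1(7)$}
This is a K3 surface, and $\cS_3(\Gamma_1(7))$ is spanned by
\[
f_7=q\prod_{n\geq1}(1-q^n)^3(1-q^{7n})^3 .
\]
Theorem \ref{thm:main} gives a model $P\in\Q[X,Y,Z]$ of $E_1(7)$ with $m(P)=r\Lambda(f_7,0)$. The divisors of our coordinates are not required to be supported on torsion sections, as they were in the search made in \cite{BN}.

\subsection{Arbitrary newforms}
Let $f$ be any newform of weight $3$ on $\Gamma_1(N)$, with coefficient field $K_f$ of degree $d$. Take a basis $(e_i)$ of $K_f$ over $\Q$, and let $(e_i^*)$ be the dual basis for the trace form. The forms $F_i=\sum_\sigma\sigma(e_i)f^\sigma$ have rational coefficients, and $f=\sum e_i^*F_i$. Theorem \ref{thm:main} gives models $P_1,\ldots,P_d$ of $E_1(N)$ and positive integers $r_i$ such that
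\[
\Lambda(f,0)=\sum_{i=1}^d\frac{e_i^*}{r_i}\,m(P_i).
\]

\begin{thebibliography}{99}

\bibitem{Bei} A.~A. Beilinson, \emph{Higher regulators of modular curves}, Contemp. Math. \textbf{55} (1986), 1--34.

\bibitem{Ber} M.~J. Bertin, \emph{Mesure de Mahler d'hypersurfaces K3}, J. Number Theory \textbf{128} (2008).

\bibitem{BFFLM} M.~J. Bertin, A.~Feaver, J.~Fuselier, M.~Lal\'in and M.~Manes, \emph{Mahler measure of some singular K3-surfaces}, Contemp. Math. \textbf{606} (2013).

\bibitem{Boyd} D.~W. Boyd, \emph{Mahler's measure and special values of $L$-functions}, Experiment. Math. \textbf{7} (1998), 37--82.

\bibitem{Bru07} F.~Brunault, \emph{Valeur en $2$ de fonctions $L$ de formes modulaires de poids $2$: th\'eor\`eme de Beilinson explicite}, Bull. Soc. Math. France \textbf{135} (2007).

\bibitem{Bru17} F.~Brunault, \emph{R\'egulateurs modulaires explicites via la m\'ethode de Rogers--Zudilin}, Compos. Math. \textbf{153} (2017); arXiv:1602.03025.

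\bibitem{BN} F.~Brunault and M.~Neururer, \emph{Mahler measures of elliptic modular surfaces}, Trans. Amer. Math. Soc. \textbf{372} (2019); arXiv:1710.04602.

\bibitem{Del} P.~Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem{Den} C.~Deninger, \emph{Deligne periods of mixed motives, $K$-theory and the entropy of certain $\Z^n$-actions}, J. Amer. Math. Soc. \textbf{10} (1997), 259--281.

\bibitem{DS} C.~Deninger and A.~J. Scholl, \emph{The Beilinson conjectures}, in: $L$-functions and arithmetic, London Math. Soc. Lecture Note Ser. \textbf{153}, 1991.

\bibitem{DI} F.~Diamond and J.~Im, \emph{Modular forms and modular curves}, in: Seminar on Fermat's Last Theorem, CMS Conf. Proc. \textbf{17}, 1995.

\bibitem{EM} Y.~Eliashberg and N.~Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. \textbf{48}, Amer. Math. Soc., 2002.

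\bibitem{Gealy} M.~Gealy, \emph{On the Tamagawa number conjecture for motives attached to modular forms}, Ph.D. thesis, California Institute of Technology, 2006.

\bibitem{Gon} A.~B. Goncharov, \emph{Polylogarithms, regulators, and Arakelov motivic complexes}, J. Amer. Math. Soc. \textbf{18} (2005), 1--60.

\bibitem{Gra} H.~Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. \textbf{68} (1958), 460--472.

\bibitem{Gro} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{SGA} A.~Grothendieck and M.~Raynaud, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem{GT1} X.~Guo and Z.~Tao, \emph{The weak Chinburg conjecture on Mahler measures}, arXiv:2609.14479.

\bibitem{GT2} X.~Guo and Z.~Tao, \emph{The strong Chinburg conjecture in even dimension at least four}, arXiv:2612.50496.

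\bibitem{JS} H.~Jacquet and J.~A. Shalika, \emph{A non-vanishing theorem for zeta functions of $\mathrm{GL}_n$}, Invent. Math. \textbf{38} (1976), 1--16.

\bibitem{Kato} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem{Kuc} W.~Kucharz, \emph{Approximation by continuous rational maps into spheres}, J. Eur. Math. Soc. \textbf{16} (2014).

\bibitem{LN} M.~Lal\'in and S.~S. Nair, \emph{An invariant property of Mahler measure}, Bull. Lond. Math. Soc. \textbf{55} (2023).

\bibitem{Li} W.-C.~W. Li, \emph{Newforms and functional equations}, Math. Ann. \textbf{212} (1975), 285--315.

\bibitem{Men} V.~Men\dj u\v si\'c, \emph{Mahler measures and a cubic Dedekind zeta value in three dilogarithms}, arXiv:2611.26076.

\bibitem{Sam} D.~Samart, \emph{Three-variable Mahler measures and special values of modular and Dirichlet $L$-series}, Ramanujan J. \textbf{32} (2013); arXiv:1205.4803.

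\bibitem{Shi} T.~Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan \textbf{24} (1972), 20--59.

\bibitem{Sho} V.~V. Shokurov, \emph{Shimura integrals of cusp forms}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980).

\bibitem{Sie} C.~L. Siegel, \emph{Advanced analytic number theory}, Tata Institute of Fundamental Research, 1980.

\bibitem{Zheng} H.~Zheng, \emph{A certified continuation machine for Mahler measure identities at CM points, with twelve new proofs of conjectures of Samart}, arXiv:2609.26120.

\end{thebibliography}

\end{document}
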